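# Torus quantization to second order from one conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cargo, Gracia-Saz and Littlejohn showed that, near a stable fixed point, a quantum integrable system is unitarily equivalent to a set of functions of harmonic oscillators, to all orders in $\hbar$. They also computed the $\hbar^2$ correction to the Einstein–Brillouin–Keller rule. We give a short proof. Their three correction terms are a single contraction of two cubic forms. The Leibniz rule shows that the resulting formula is unchanged by unitary conjugation, so it only has to be checked for the oscillator. We also remove the angle variables from the formula, which answers a question of theirs.

## 1. The theorem

### Notation

Let $z=(x,p)\in\mathbb R^{2N}$, with $\{x_j,p_k\}=\delta_{jk}$. Repeated indices are summed. Put $J^{\mu\nu}=\{z^\mu,z^\nu\}$, let $J_{\mu\nu}$ be the inverse matrix, and set $\sigma(\xi,\eta)=\xi^\mu J_{\mu\nu}\eta^\nu$. The vector field $X_g=\{\cdot,g\}$ satisfies $\sigma(\xi,X_g)=dg(\xi)$.

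Covariant tensors of rank $r$ have the pairing
$$(S,T)=S_{\mu_1\dots\mu_r}J^{\mu_1\nu_1}\cdots J^{\mu_r\nu_r}T_{\nu_1\dots\nu_r}.$$
It is invariant under canonical maps and antisymmetric for odd $r$.

A *chart* is a system $y$ of canonical coordinates, and $\partial_y^ru$ is the tensor of $r$-th derivatives of $u$ in these coordinates. Each chart has its Moyal product and bracket:
$$u\star_yv=\sum_r\frac{(i\hbar/2)^r}{r!}(\partial_y^ru,\partial_y^rv),$$
$$[u,v]_y=\frac{u\star_yv-v\star_yu}{i\hbar}=\{u,v\}-\frac{\hbar^2}{24}(\partial_y^3u,\partial_y^3v)+O(\hbar^4).$$

The oscillator actions are $I^k=\frac12(x_k^2+p_k^2)$, with conjugate angles $\theta^k$.

### Hypotheses

These are the hypotheses of [CGL]. Let $R\subset\mathbb R^{2N}$ be open and contractible.

**(Q)** The real formal symbols $H^j=H_0^j+\hbar^2H_2^j+\hbar^4H_4^j+\cdots$, $1\le j\le N$, are smooth on $R$ and satisfy $[H^j,H^k]_z=0$.

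**(C)** There is a canonical diffeomorphism $Z:R\to I^{-1}(\mathcal B)$, where $\mathcal B$ is a relatively open neighbourhood of $0$ in $[0,\infty)^N$, such that $H_0^j=f_0^j(A)$ with $A=I\circ Z$. The frequency matrix $\omega_{jk}=\partial_kf_0^j$ is invertible on $\mathcal B$.

Hypothesis (C) holds near a generic stable fixed point (§6.1). Write $\omega_{jkl}$ and $\omega_{jklm}$ for the higher derivatives of $f_0^j$.

Put $\phi=\theta\circ Z$, $D^\mu=(\phi,A)$ and $D_\mu=J_{\mu\nu}D^\nu=(-A,\phi)$. The chart $D$ is defined where all $A^k>0$. We use only its derivatives, which are single-valued. The average over $\phi$ is denoted $\langle\cdot\rangle$.

In a chart $y$, define
$$\mathsf a^k=(dD^\mu\otimes\partial_y^2D_\mu,\ \partial_y^3A^k),\qquad \mathsf b^{kl}=(\partial_y^2A^k,\partial_y^2A^l),\qquad \mathsf c^{klm}=-(\partial_y^2A^l,\ dA^k\otimes dA^m).$$
For $y=z$ these are the three diagrams $D^\mu\to A^k\rightrightarrows D_\mu$, $\ A^k\rightrightarrows A^l$ and $A^k\to A^l\to A^m$ of [CGL].

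**Theorem** [CGL]. *Assume (Q) and (C).*

*(i) One formal unitary conjugation carries every $H^j$, to all orders in $\hbar$, to the Weyl symbol of $f^j(\hat I)$. Here $f^j=f_0^j+\hbar^2f_2^j+\hbar^4f_4^j+\cdots$ has smooth coefficients on $\mathcal B$. The formal joint eigenvalues are therefore*
$$E^j_n=f^j\big((n+\tfrac12)\hbar\big),\qquad n\in\{0,1,2,\dots\}^N.$$

*(ii) With $\mathsf a,\mathsf b,\mathsf c$ computed in the chart $z$,*
$$f_2^j=\Big\langle H_2^j-\tfrac1{48}\,\omega_{jk}\,\mathsf a^k+\tfrac1{16}\,\omega_{jkl}\,\mathsf b^{kl}-\tfrac1{24}\,\omega_{jklm}\,\mathsf c^{klm}\Big\rangle. \tag{1}$$

Section 2 defines the terms in (i), and §§3–4 contain the proof. Like [CGL], we use a path of charts from $z$ to $Z$. Section 5 constructs the path on star-shaped regions. It also treats every contractible region without assuming a path, by gluing the conjugation from local ones.

### Previous proofs and what is new

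Normal forms of type (i) were known before [CGL]; see [HR] for $N=1$ and [VN] in general. For $N=1$, Colin de Verdière [CdV] computes the corrections by a trace method. The hard part is (1) for $N>1$, and I know of two derivations.

* **[CGL]** introduces quantum action operators. Two terms of (1) come from Gracia-Saz's formula [GS] for the symbol of a function of commuting operators. The third is an integral along the path. It is evaluated by guessing an antiderivative among four diagrams and expanding its derivative into fourteen.
* **Cargo [C]** has the simplest earlier treatment of that third term. He builds star-canonical coordinates and number symbols by three inductions, and verifies an ansatz for their $\hbar^2$ term with a diagram identity. He too needs the formula for a function of commuting operators, and he postulates the spectrum of the number symbols.

The new ingredient here is the conservation law of Lemma 2, which yields all three terms at once. It replaces the action operators, the star-canonical coordinates, the general functional calculus and the diagram calculus. Beyond the Moyal product, the proof quotes only Mehler's formula and Whitney's theorem on even functions. The angle-free formula (9) is also new, as far as I know.

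The averaging in §3 is standard. The tensor $\Gamma$ of §4 is the difference of two flat symplectic connections. It appears in [CGL, C], as does the case of (6) in which $h$ is a coordinate. The idea of expressing the third Moyal bracket through Lie derivatives of a connection goes back to [V, BFFLS].

## 2. Meaning of the statement

**Conjugation.** Let $y=y_t$, $0\le t\le1$, be a path of charts on a simply connected open set. Its velocity is a symplectic vector field, so $\dot y=\{y,g\}$ for some functions $g=g_t$. Choose any real generator $G=g+\hbar^2G_2+\hbar^4G_4+\cdots$.

If $i\hbar\dot U=\operatorname{Op}(G\circ y^{-1})U$, the Weyl symbol $K_t$ of $U\hat K_0U^*$ obeys Heisenberg's equation. In terms of $H=K_t\circ y_t$, that equation is
$$\dot H=\{H,g\}-[H,G]_y. \tag{2}$$
The principal symbol $H_0$ is constant in $t$, and each later coefficient is the integral of an expression in the earlier ones. So the solution operator, a *Heisenberg flow*, is a real, even series $1+O(\hbar^2)$ of differential operators. It carries $\star_{y_0}$ to $\star_{y_1}$, because a commutator is a derivation.

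As in [CGL], a *formal unitary conjugation* is an $\hbar$-adic limit of compositions of Heisenberg flows.

**Functions of $\hat I$.** For one oscillator and real $s$, Mehler's formula [BFFLS, H] states that
$$\operatorname{Op}(e^{isI})=\Big(1+\frac{\hbar^2s^2}4\Big)^{-1/2}\exp\Big(\frac{2i}\hbar\arctan\Big(\frac{\hbar s}2\Big)\hat I\Big).$$
Replacing $\hat I$ by a number $\alpha$, the right side expands as
$$e^{is\alpha}\Big(1+\hbar^2\big[\tfrac18(is)^2+\tfrac1{12}\alpha(is)^3\big]+\cdots\Big).$$
For $m\in C_c^\infty(\mathbb R^N)$, Fourier inversion thus expresses $\operatorname{Op}(m(I))$ as a smooth function of $(\hat I,\hbar)$ that is even in $\hbar$. Its Taylor series in $\hbar$ is $Qm$, where
$$Q=1+\hbar^2\sum_k\Big(\tfrac18\,\partial_k^2+\tfrac1{12}\,\alpha_k\,\partial_k^3\Big)+O(\hbar^4) \tag{3}$$
is a series of differential operators in $\alpha\in\mathbb R^N$. Being local, $Q$ also acts on formal series $m$ on $\mathcal B$. In this sense *$m(I)$ is the symbol of $(Qm)(\hat I)$.*

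## 3. Proof of (i)

Apply (2) along the path from $z$ to $Z$, with $G=g$. The new symbols, still called $H^j$, commute for $\star_Z$ and have principal parts $f_0^j(A)$.

The fields $L_k=X_{A^k}$ generate a torus action on $R$, which in the chart $Z$ consists of rotations. Any two invariant symbols $\star_Z$-commute. Indeed, their bracket is invariant, while the reflection $p\mapsto-p$ in this chart preserves every torus and reverses the sign of the bracket.

Suppose the $H^j$ are invariant below order $\hbar^{2q}$, where $q\ge1$, and write $H^j_{2q}=\omega_{jl}r^l$. The coefficient of $\hbar^{2q}$ in $[H^j,H^k]_Z=0$ is
$$\{H_{2q}^j,H_0^k\}+\{H_0^j,H_{2q}^k\}=\omega_{jl}\,\omega_{km}\,(L_mr^l-L_lr^m)=0.$$
Hence $L_mr^l=L_lr^m$.

Let $\Delta=\sum_kL_k^2$, and let $\Delta^{-1}$ be convolution along the action with the Green function of the torus. This kernel is integrable, so $\Delta^{-1}$ preserves smoothness on all of $R$, including the degenerate tori. Put $u=-\Delta^{-1}L_kr^k$. Then
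$$L_lu=-\Delta^{-1}\Delta r^l=\langle r^l\rangle-r^l.$$
The flow (2) with constant chart $Z$ and $G=\hbar^{2q}u$ leaves lower orders unchanged. It adds $\omega_{jl}L_lu$ to $H^j_{2q}$, which becomes invariant.

These flows converge $\hbar$-adically, and the limiting symbols are invariant. By Whitney's theorem [W, S], a smooth function invariant under these rotations is a smooth function of the actions. So the limits are $m^j(A)$, and (i) holds with $f^j=Qm^j$. ∎

## 4. Proof of (ii)

### A cubic form

For two charts $w=\psi(y)$, put $\Gamma_{wy}=J_{\mu\nu}\,dw^\mu\otimes\partial_y^2w^\nu$. In the coordinates $y$,
$$\Gamma_{wy}(\xi,\eta,\zeta)=\sigma\big(\psi'\xi,\ \psi''(\eta,\zeta)\big).$$
Differentiating $\sigma(\psi'\xi,\psi'\eta)=\sigma(\xi,\eta)$ in the direction $\zeta$ gives symmetry in $\xi,\eta$. So $\Gamma_{wy}$ is totally symmetric.

For a curve $\ell(s)$, set $\kappa_y=\sigma\big((y\circ\ell)',(y\circ\ell)''\big)$. The chain rule gives
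$$\Gamma_{wy}(\ell',\ell',\ell')=\kappa_w-\kappa_y. \tag{4}$$

**Lemma 1.** *If the charts move by $\dot w=\{w,e\}$ and $\dot y=\{y,g\}$, then*
$$\dot\Gamma_{wy}=\partial_w^3e-\partial_y^3g. \tag{5}$$
*In particular, moving both by the flow of a function $h$ gives the Lie derivative*
$$\mathcal L_{X_h}\Gamma_{wy}=\partial_w^3h-\partial_y^3h. \tag{6}$$

*Proof.* Fix $\ell$ and write $g$ in the coordinates $y$. The curve $\xi=y\circ\ell$ moves by $\dot\xi=X_g(\xi)$. Since $\sigma(\cdot,X_g)=dg$,
$$\dot\kappa_y=\sigma(\dot\xi',\xi'')+\sigma(\xi',\dot\xi'')=-g''(\xi'',\xi')+g''(\xi',\xi'')+g'''(\xi',\xi',\xi').$$
The first two terms cancel. The same computation applies to $w$, and (4) gives (5). ∎

### The conservation law

For any symbol $H=h+\hbar^2H_2+\cdots$, define
$$\boxed{\,F_y(H)=H_2-\tfrac1{48}\big(\Gamma_{Dy},\ \partial_y^3h+\partial_D^3h\big).\,}$$

**Lemma 2.** *Along any Heisenberg flow, with $\Gamma=\Gamma_{Dy}$,*
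$$\frac d{dt}F_y(H)=X_h\Big(G_2+\tfrac1{48}(\Gamma,\dot\Gamma)\Big). \tag{7}$$
*If $h$ is a function of $A$, then $\langle F_y(H)\rangle$ is constant.*

*Proof.* Put $T=\partial_y^3h$, $S=\partial_D^3h$ and $\mathcal L=\mathcal L_{X_h}$. Neither $h$ nor $D$ depends on $t$, so Lemma 1 gives
$$\dot\Gamma=-\partial_y^3g,\qquad \mathcal L\Gamma=S-T,\qquad \dot T=-\mathcal L\dot\Gamma.$$
The $\hbar^2$ term of (2) is therefore
$$\dot H_2=\tfrac1{24}(T,\partial_y^3g)-\{h,G_2\}=\tfrac1{24}(\dot\Gamma,T)+X_hG_2.$$
By the Leibniz rule and the antisymmetry of the pairing,
$$
\begin{aligned}
\frac d{dt}(\Gamma,T+S)&=(\dot\Gamma,T+S)-(\Gamma,\mathcal L\dot\Gamma)\\
&=(\dot\Gamma,\ T+S-\mathcal L\Gamma)-X_h(\Gamma,\dot\Gamma)\\
&=2(\dot\Gamma,T)-X_h(\Gamma,\dot\Gamma).
\end{aligned}
$$
Subtracting $\frac1{48}$ of this from $\dot H_2$ gives (7). If $h$ is a function of $A$, then $X_h$ is a constant vector field on each torus, so the right side of (7) has average zero. ∎

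### Evaluation at the two ends

Take $h=f_0^j(A)$. By the chain rule,
$$\partial_y^3h+\partial_D^3h=\omega_{jk}\,\partial_y^3A^k+3\,\omega_{jkl}\operatorname{Sym}(dA^k\otimes\partial_y^2A^l)+2\,\omega_{jklm}\,dA^k\otimes dA^l\otimes dA^m.$$
Pair this with $\Gamma_{Dy}=dD^\mu\otimes\partial_y^2D_\mu$. The symmetrization may be dropped because $\Gamma_{Dy}$ is symmetric. For any 2-tensor $B$,
$$(\Gamma_{Dy},\,dA^k\otimes B)=\{D^\mu,A^k\}\,(\partial_y^2D_\mu,B)=-(\partial_y^2A^k,B).$$
Hence, in every chart $y$,
$$F_y(H)=H_2-\tfrac1{48}\,\omega_{jk}\,\mathsf a^k+\tfrac1{16}\,\omega_{jkl}\,\mathsf b^{kl}-\tfrac1{24}\,\omega_{jklm}\,\mathsf c^{klm}. \tag{8}$$

At the start of the conjugation of §3, $y=z$, and the average of (8) is the right side of (1).

At the end, $y=Z$, the symbol is $m^j(A)$, and $A^k=\frac12(x_k^2+p_k^2)$ in this chart. So $\mathsf a^k=0$ and $\mathsf b^{kl}=2\delta^{kl}$, while $\mathsf c^{klm}$ is $-2A^k$ for $k=l=m$ and zero otherwise. Thus (8) equals
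$$m_2^j+\sum_k\Big(\tfrac18\,\partial_k^2+\tfrac1{12}A^k\partial_k^3\Big)f_0^j,$$
which is $f_2^j$ by (3). By Lemma 2 the averages at the two ends agree. ∎

## 5. The path, and regions without one

**Star-shaped regions.** If $R$ is star-shaped about $z_*$, then
$$y_t=Z(z_*)+\frac{Z(z_*+t(z-z_*))-Z(z_*)}t$$
is a smooth path of canonical embeddings from an affine map to $Z$. The affine symplectic group is connected, so we can start the path at $z$. If instead $Z(R)$ is star-shaped, exchange the roles of $z$ and $Z$.

**Arbitrary contractible regions.** The following argument is not needed when a path is given, as it is in [CGL].

Take a locally finite cover of $R$ by balls $O_i$. On each ball, the path above gives a Heisenberg flow $\Phi_i$ from $\star_z$ to $\star_Z$. Suppose that $\Phi_i-\Phi_j=\hbar^{2q}Y_{ij}+\cdots$ on overlaps, as is true for $q=1$. Then $Y_{ij}$ is a derivation of both the pointwise product and the Poisson bracket. So the forms $\beta_{ij}=\sigma(\cdot,Y_{ij})$ are closed, and they form a cocycle.

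A partition of unity gives $\beta_{ij}=\beta_i-\beta_j$. The forms $d\beta_i$ glue to a closed 2-form, which is $d\beta$ because $R$ is contractible. Write $\beta_i-\beta=du_i$ on $O_i$, so that $Y_{ij}=X_{u_i}-X_{u_j}$.

Now follow $\Phi_i$ by the flow generated by $\hbar^{2q}u_i$, which is $1-\hbar^{2q}X_{u_i}+\cdots$. This removes the mismatch at order $2q$. In the limit we obtain a global isomorphism $\Phi$ from $\star_z$ to $\star_Z$ that is a formal unitary conjugation on each ball. It replaces the first flow in §3.

It remains to check that $\Phi$ preserves $\langle F\rangle$. By (4), $\Gamma_{Dy}=\Gamma_{Dz}+\Gamma_{zy}$, and the last term is smooth on all of $O_i$. Integrating (7) gives, for every symbol $H$,
$$F_Z(\Phi H)-F_z(H)=X_h\Big(v_i+\tfrac1{48}(\Gamma_{Dz},\Gamma_{zZ})\Big),$$
where $v_i\in C^\infty(O_i)$ does not depend on $H$. Since $h$ is arbitrary, the $dv_i$ agree on overlaps, first where $D$ is defined and then everywhere by density. As $R$ is simply connected, we may replace the $v_i$ by one global function. The right side then has average zero when $h$ is a function of $A$. The rest of §§3–4 is unchanged. ∎

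## 6. Complements

### 6.1 Hypothesis (C) near a fixed point

Suppose, as in [CGL], that $H_0^1$ has a critical point $z_*$ with definite Hessian, and that the Hessians of the $H_0^j$ there are linearly independent.

Each flow $X_{H_0^j}$ preserves $H_0^1$, so it fixes the isolated critical point $z_*$. The linearized flows commute and preserve a definite form. They therefore lie in a compact torus of $Sp(2N,\mathbb R)$, and any such torus is conjugate to a subgroup of the standard one. So in suitable linear canonical coordinates, the quadratic parts of the $H_0^j$ are a basis of the span of the $I^k$.

Eliasson's theorem [E], on which [CGL] also relies, says that such Poisson-commuting functions are smooth functions of the $I^k$ in some canonical chart centred at $z_*$. Their frequency matrix at $0$ is the matrix of that basis, so it is invertible. This gives (C) with $Z(R)$ a small ball.

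### 6.2 Other bases of cycles

A matrix $\nu\in GL(N,\mathbb Z)$ gives new variables $A'=\nu A$ and $\phi'=\nu^{-T}\phi$. This is a linear canonical change of $D$, so it leaves $F_y$, and hence (1), unchanged. The quantized actions become
$$A'=(n'+\gamma/4)\hbar,\qquad n'=\nu n,\qquad \gamma_j=2\sum_k\nu_{jk}.$$
This is the form of the rule, with Maslov indices $\gamma$, stated in [CGL].

### 6.3 A formula without angles

In [CGL, §4.2] the authors ask whether (1) can be computed without choosing an origin for the angles. Only $\mathsf a^k$ involves that choice.

**Proposition.** *Fix $k$. Let $\rho_t$ be the $2\pi$-periodic flow of $A^k$, and let $C_t=\rho_t^*(\partial_z^3A^k)$. Then, for any choice of conjugate angles,*
$$\langle\mathsf a^k\rangle=-\frac1{2\pi}\Big\langle\iint_{0<s<t<2\pi}(C_s,C_t)\,ds\,dt\Big\rangle. \tag{9}$$

*Proof.* Let $\Gamma=\Gamma_{Dz}$. Since $\partial_D^3A^k=0$, equation (6) gives $\rho_t^*\Gamma=\Gamma-\int_0^tC_s\,ds$. Periodicity gives $\int_0^{2\pi}C_t\,dt=0$. Now average
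$$\mathsf a^k\circ\rho_t=\Big(\Gamma-\int_0^tC_s\,ds,\ C_t\Big)$$
over $t$ and over the torus. The term containing $\Gamma$ drops out. ∎

The right side of (9) is smooth on the degenerate tori as well, so in this form (1) holds there by continuity.

As a check on signs, take $H=\frac12(x^2+p^2)+\lambda x^3$, for which $f_0=A-\frac{15}4\lambda^2A^2+\cdots$. At the origin, $(C_s,C_t)=36\lambda^2\sin^3(t-s)$. Hence $\langle\mathsf a\rangle=-24\lambda^2$ there, while $\mathsf b=2$ and $\mathsf c=0$. Formula (1) gives
$$f_2(0)=\big(\tfrac12-\tfrac{15}{16}\big)\lambda^2=-\tfrac7{16}\lambda^2,$$
in agreement with second-order perturbation theory.

### 6.4 From symbols to operators

The theorem is formal, as it is in [CGL], but standard calculus turns it into an estimate. Suppose that the path consists of embeddings, and that the $\hat H^j$ have Weyl symbols with the given expansions in a class $S(\langle z\rangle^r)$. We use three facts [Z, Chapters 4 and 11]:

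* Products have the Moyal expansion.
* Symbols in $S(1)$ give uniformly bounded operators.
* The propagator of a compactly supported generator preserves the symbol classes under conjugation, and the expansions obey Heisenberg's equation (Egorov's theorem).

Fix an order $M$ and a compact set $\mathcal K\subset\mathcal B$. Keep the flows of §3 that act below order $M$, and cut off their generators outside a neighbourhood of $A^{-1}(\mathcal K)$. Let $V$ be the product of their propagators. Truncate and cut off $m^j$ and $f^j$ likewise.

The symbol of $V\hat H^jV^*$ is then $m^j(I)+O(\hbar^M)$ near $I^{-1}(\mathcal K)$. If $\chi=1$ near $\mathcal K$ and is supported close to $\mathcal K$, it follows that
$$\big\|\big(V\hat H^jV^*-\operatorname{Op}(m^j(I))\big)\operatorname{Op}(\chi(I))\big\|=O(\hbar^M).$$
Let $\Pi$ project onto the oscillator states $|n\rangle$ with $(n+\frac12)\hbar\in\mathcal K$. By §2, on these states $\operatorname{Op}(\chi(I))$ and $\operatorname{Op}(m^j(I))$ are diagonal, with entries $1+O(\hbar^\infty)$ and $E_n^j+O(\hbar^M)$ uniformly in $n$. Hence
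$$\big\|\big(V\hat H^jV^*-f^j(\hat I)\big)\Pi\big\|=O(\hbar^M).$$

So the $V^*|n\rangle$ are orthonormal joint quasimodes. If the $\hat H^j$ are self-adjoint and commute strongly, each such $E_n$ is within $O(\hbar^M)$ of the joint spectrum. Conversely, by the adjoint estimate, a joint eigenvalue whose unit eigenvector $\varphi$ satisfies $\|\Pi V\varphi\|\ge\frac12$ is within $O(\hbar^M)$ of some $E_n$.
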